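\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title[Spectral density via approximate eigenvectors]
{The spectral density of Hardy kernel matrices via approximate eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

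\begin{abstract}
We give a short elementary proof of Pushnitski's formula for the asymptotic
spectral density of Hardy kernel matrices, for all real integrable symbols and
all Lipschitz test functions vanishing at zero. The proof does not use
Szeg\H{o}'s theorem, integral operators or traces of powers. We also shorten
the proof of his theorem on the essential and absolutely continuous spectra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $\varphi\in L^1(\bbR)$ be a real-valued function, called the
\emph{symbol}. The associated \emph{Hardy kernel} is
$$
k(x,y)=\frac1{\sqrt{xy}}\,\wh\varphi(\log\tfrac xy),\quad x,y>0,
\qquad\text{where}\quad
\wh\varphi(u)=\frac1{2\pi}\int_{-\infty}^\infty\varphi(t)e^{-itu}dt .
$$
It gives rise to the Hermitian matrices
$$
K_N(\varphi)=\{k(n,m)\}_{n,m=1}^N,\qquad
K(\varphi)=\{k(n,m)\}_{n,m=1}^\infty,
$$
and to the integral operator $T(\varphi)$ in $L^2(1,\infty)$ with kernel $k$.
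In the variable $u=\log x$, the latter is the Wiener--Hopf operator with
symbol $\varphi$.

Pushnitski \cite{P} found the asymptotic density of the eigenvalues of
$K_N(\varphi)$ as $N\to\infty$. His proof, the only earlier one in this
generality that we know of, compares $K_N(\varphi)$ with a truncation of
$T(\varphi)$. Both operators are factorised, the products of the factors in
reverse order are compared in trace norm, and the norms of the factors are
bounded uniformly in $N$. The asymptotics of traces of powers are then imported
from the Szeg\H{o} theorem for Wiener--Hopf operators
\cite[Section~8.6]{GS}. Finally, both the test function and the symbol are
approximated.

In this note we work with the matrix $K_N(\varphi)$ alone and keep only the
approximation of the symbol. The other steps are replaced by two observations:
\begin{itemize}
\item
$K_N(\varphi)$ is an integral, with weight $\varphi(t)$, of the rank one
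projections onto the vectors $\{n^{-\frac12-it}\}_{n=1}^N$;
\item
if $\wh\varphi$ has compact support, the same vectors are approximate
eigenvectors of $K_N(\varphi)$, because Riemann sums of a continuous function
converge.
\end{itemize}
Besides these, we need only dominated convergence, the min-max principle and
the basic facts about Fourier inversion and Fej\'er means.

Several of the ingredients have a history. Integrals of rank one projections
are the operators with contravariant symbols of Berezin \cite{B}. Szeg\H{o}
type theorems for traces of the form $\Tr(Xh(X))$ appear in the work of
Feichtinger and Nowak \cite{FN}. The closest general result is due to Camper
and Mitkovski \cite{CM}, who apply the Berezin--Lieb inequalities to
continuous Parseval frames. Our vectors do not form such a frame, since a
non-zero Dirichlet polynomial is never square integrable on a vertical line,
so that result does not apply. Truncated exponentials are the classical
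approximate eigenvectors of Toeplitz matrices, and powers of $n$ are the
classical test vectors for Hardy kernels \cite[Chapter~9]{HLP}. Reaching $L^1$
symbols by approximation is also familiar for Toeplitz matrices, see \cite{ZT}.
Our Lemma~\ref{lma.cont}, which does this job, is the min-max argument of
\cite[Section~5]{P} with a small change that removes the need for monotone
approximation.

\section{Main results}\label{sec.main}

Both theorems below are due to Pushnitski, and we state them under his
hypotheses; see \cite[Theorems~2.1 and~2.2]{P}. The first is our main subject.

\begin{theorem}\label{thm.density}
For every real-valued $\varphi\in L^1(\bbR)$ and every Lipschitz function $g$
on $\bbR$ such that $g(0)=0$,
\begin{equation}\label{eq.main}
\lim_{N\to\infty}\frac{\Tr g(K_N(\varphi))}{\log N}
=\frac1{2\pi}\int_{-\infty}^\infty g(\varphi(t))dt .
\end{equation}
\end{theorem}

Suppose that $\lambda>0$ and $\meas\{t:\varphi(t)=\lambda\}=0$. Squeezing the
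indicator of $(\lambda,\infty)$ between Lipschitz functions, one finds that
the number $n_N(\lambda)$ of eigenvalues of $K_N(\varphi)$ above $\lambda$
satisfies
\begin{equation}\label{eq.count}
\lim_{N\to\infty}\frac{n_N(\lambda)}{\log N}
=\frac1{2\pi}\meas\{t:\varphi(t)>\lambda\}.
\end{equation}

The second theorem concerns the infinite matrix. It plays no part in the proof
of the first.

\begin{theorem}\label{thm.spectrum}
Suppose that $\varphi\geq0$ is a non-zero element of $L^\infty(\bbR)$ and that
\begin{equation}\label{eq.log}
\int_{-\infty}^\infty\varphi(t)(\log(2+\abs t))^\delta dt<\infty
\end{equation}
with some $\delta>2$. Then $K(\varphi)$ is bounded, positive semi-definite and
injective on $\ell^2(\bbN)$. It has the same essential spectrum as
$T(\varphi)$, and its absolutely continuous (a.c.) part is unitarily
equivalent to $T(\varphi)$.
\end{theorem}

\section{Examples}\label{sec.examples}

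In two classical cases the density has also been obtained by special methods.

\begin{example}
The Hilbert kernel $k(x,y)=1/(x+y)$ has the symbol $\pi/\cosh\pi t$. For
$0<\lambda<\pi$, the limit \eqref{eq.count} equals
$\pi^{-2}\arcosh(\pi/\lambda)$. This goes back to Widom \cite{W}; Fedele
\cite{F} treats a wider class of Hankel matrices.
\end{example}

\begin{example}
The kernel $k(x,y)=1/\max\{x,y\}$ has the symbol $1/(t^2+\frac14)$. For
$0<\lambda<4$, the limit \eqref{eq.count} equals
$\pi^{-1}(\frac1\lambda-\frac14)^{1/2}$. \v{S}tampach \cite{S} derived this
from a hypergeometric formula for the characteristic polynomial.
\end{example}

\section{Notation and the idea of the proof}\label{sec.idea}

Put $H_N=\sum_{n=1}^N1/n$, so that $H_N/\log N\to1$. For $t\in\bbR$, consider
the unit vector
$$
e_t=H_N^{-1/2}\{n^{-\frac12-it}\}_{n=1}^N\in\bbC^N ,
$$
whose dependence on $N$ we suppress. Inner products are linear in the first
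argument. Comparing matrix entries, we see that
\begin{equation}\label{eq.rankone}
K_N(\varphi)=\frac{H_N}{2\pi}\int_{-\infty}^\infty
\varphi(t)\jap{\cdot,e_t}e_t\,dt .
\end{equation}
Hence $K_N(\varphi)$ is linear and monotone in $\varphi$, and for every
$N\times N$ matrix $X$,
\begin{equation}\label{eq.trace}
\frac1{H_N}\Tr(XK_N(\varphi))
=\frac1{2\pi}\int_{-\infty}^\infty\varphi(t)\jap{Xe_t,e_t}dt .
\end{equation}

The idea is to write $g(\lambda)=h(\lambda)\lambda$ and take
$X=h(K_N(\varphi))$. The left side of \eqref{eq.trace} is then the trace we
want. If $e_t$ is nearly an eigenvector with eigenvalue $\varphi(t)$, the
integrand on the right is nearly $\varphi(t)h(\varphi(t))=g(\varphi(t))$.
Since $h$ is bounded, the symbol itself supplies an integrable majorant.

\section{Proof of Theorem~\ref{thm.density}}\label{sec.density}

We may assume that $g$ has Lipschitz constant at most $1$.

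\begin{lemma}\label{lma.eigen}
If $\varphi\in L^1(\bbR)$ and $\wh\varphi$ has compact support, then for
a.e.\ $t\in\bbR$,
$$
\norm{K_N(\varphi)e_t-\varphi(t)e_t}\to0,\qquad N\to\infty .
$$
\end{lemma}

\begin{proof}
Fix $t$ at which the Fourier inversion formula for $\varphi$ holds. The
function $F(x)=x^{-1-it}\wh\varphi(-\log x)$ is continuous and supported in
$[1/R,R]$ for some $R>1$, and
$$
\int_0^\infty F(x)dx=\int_{-\infty}^\infty\wh\varphi(u)e^{itu}du=\varphi(t).
$$
By the definition of $K_N(\varphi)$,
$$
(K_N(\varphi)e_t)_n=s_{n,N}\,(e_t)_n,\qquad\text{where}\quad
s_{n,N}=\frac1n\sum_{m=1}^NF(m/n).
$$
Only $m\leq Rn$ contribute to this sum. Therefore
$\abs{s_{n,N}}\leq R\max\abs F$, and for $n\leq N/R$ the number $s_{n,N}$
equals the complete Riemann sum $s_n=\frac1n\sum_{m\geq1}F(m/n)$. Thus, with
$C$ independent of $N$,
$$
\norm{K_N(\varphi)e_t-\varphi(t)e_t}^2
\leq\frac1{H_N}\sum_{n\leq N/R}\frac{\abs{s_n-\varphi(t)}^2}{n}
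+\frac C{H_N}\sum_{N/R<n\leq N}\frac1n .
$$
The first term tends to zero because $s_n\to\varphi(t)$ and $H_N\to\infty$.
The second is at most $CR/H_N$.
\end{proof}

\begin{lemma}\label{lma.cont}
For real-valued $\varphi,\psi\in L^1(\bbR)$,
$$
\abs{\Tr g(K_N(\varphi))-\Tr g(K_N(\psi))}
\leq\frac{H_N}{2\pi}\norm{\varphi-\psi}_{L^1}.
$$
\end{lemma}

\begin{proof}
Let $\omega=\max\{\varphi,\psi\}$, and let $\lambda_j(\cdot)$ be the $j$th
largest eigenvalue of $K_N(\cdot)$. By monotonicity and the min-max principle,
neither $\lambda_j(\varphi)$ nor $\lambda_j(\psi)$ exceeds
$\lambda_j(\omega)$, so
$$
\abs{g(\lambda_j(\varphi))-g(\lambda_j(\psi))}
\leq\abs{\lambda_j(\varphi)-\lambda_j(\psi)}
\leq2\lambda_j(\omega)-\lambda_j(\varphi)-\lambda_j(\psi).
$$
The right sides add up to
$\Tr K_N(2\omega-\varphi-\psi)=\Tr K_N(\abs{\varphi-\psi})$.
Now use \eqref{eq.trace} with $X=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.density}]
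Put $h(\lambda)=g(\lambda)/\lambda$ for $\lambda\neq0$ and $h(0)=0$. Then
$\abs h\leq1$, and for all real $\lambda,\mu$,
\begin{equation}\label{eq.scalar}
\abs{\mu h(\lambda)-g(\mu)}
=\abs{(\mu-\lambda)h(\lambda)+g(\lambda)-g(\mu)}\leq2\abs{\lambda-\mu}.
\end{equation}

Assume first that $\wh\varphi$ has compact support, and write
$K_N=K_N(\varphi)$. By \eqref{eq.trace},
\begin{equation}\label{eq.key}
\frac1{H_N}\Tr g(K_N)
=\frac1{2\pi}\int_{-\infty}^\infty\varphi(t)\jap{h(K_N)e_t,e_t}dt .
\end{equation}
Expanding $e_t$ in an orthonormal eigenbasis of $K_N$ and applying
\eqref{eq.scalar} with $\mu=\varphi(t)$, we get
\begin{align*}
\abs{\varphi(t)\jap{h(K_N)e_t,e_t}-g(\varphi(t))}
&\leq\norm{\varphi(t)h(K_N)e_t-g(\varphi(t))e_t}\\
&\leq2\norm{K_Ne_t-\varphi(t)e_t}.
\end{align*}
So, by Lemma~\ref{lma.eigen}, the integrand in \eqref{eq.key} tends to
$g(\varphi(t))$ almost everywhere. Its modulus is at most $\abs{\varphi(t)}$,
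and dominated convergence gives \eqref{eq.main}.

For a general $\varphi$, let $\psi$ be one of its Fej\'er means, that is,
$\wh\psi(u)=(1-\abs u/r)_+\wh\varphi(u)$ with $r>0$. Then $\psi$ is real-valued
and integrable, and \eqref{eq.main} holds for $\psi$. By Lemma~\ref{lma.cont}
and the inequality $\abs{g(\varphi)-g(\psi)}\leq\abs{\varphi-\psi}$,
$$
\limsup_{N\to\infty}\biggl|\frac1{H_N}\Tr g(K_N(\varphi))
-\frac1{2\pi}\int_{-\infty}^\infty g(\varphi(t))dt\biggr|
\leq\frac1\pi\norm{\varphi-\psi}_{L^1}.
$$
The right side tends to zero as $r\to\infty$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm.spectrum}}\label{sec.spectrum}

Here we keep the strategy of \cite{P}: factorise $K=K(\varphi)$ and
$T=T(\varphi)$, and compare the products in reverse order. There are two
simplifications. Placing both operators in the same space reduces the
comparison to a weighted Hilbert--Schmidt estimate, with no truncation. For
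injectivity, Hardy's inequality replaces the embedding theorem for Hardy spaces
of Dirichlet series.

As in \cite{P}, we use three classical theorems on bounded self-adjoint
operators.
\begin{itemize}
\item
Compact perturbations preserve the essential spectrum (Weyl;
\cite[Theorem~IV.5.35]{K}).
\item
Trace class perturbations preserve the a.c.\ part up to unitary equivalence
(Kato--Rosenblum; \cite[Theorem~X.4.4]{K}).
\item
A Toeplitz operator, or equivalently a Wiener--Hopf operator, with a bounded
real non-constant symbol is purely a.c.\ (Rosenblum \cite{R1,R2}). This
applies to $T$, since $\varphi$ is integrable and non-zero.
\end{itemize}

Identify $\ell^2(\bbN)$ with the subspace of functions in $L^2(1,\infty)$ that
are constant on each interval $[n,n+1)$. Let $\rho=(\varphi/2\pi)^{1/2}$, and
for $f\in L^2(\bbR)$ and $x\geq1$ put
$$
(Bf)(x)=\int_{-\infty}^\infty x^{-\frac12-it}\rho(t)f(t)dt,
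\qquad (Af)(x)=(Bf)(\floor x).
$$
By Plancherel's theorem in the variable $\log x$, the operator
$B:L^2(\bbR)\to L^2(1,\infty)$ is bounded. Computing the kernel gives
$BB^*=T$.

\begin{lemma}\label{lma.hs}
The operator $E=A-B$ is Hilbert--Schmidt, and $A^*A-B^*B$ is trace class.
\end{lemma}

\begin{proof}
Write $\tau=2+\abs t$. Estimating the difference below once by the triangle
inequality and once by the derivative, and using $\floor x\geq x/2$, we find
$$
\bigl|\floor x^{-\frac12-it}-x^{-\frac12-it}\bigr|^2
\leq\frac8x\min\{1,\tau^2/x^2\}.
$$
Let $w(x)=(1+\log x)^{(\delta-1)/2}\geq1$. Splitting the integral at $x=\tau$
gives
\begin{align*}
\int_1^\infty w(x)^2\min\{1,\tau^2/x^2\}\frac{dx}x
&=\int_0^{\log\tau}(1+u)^{\delta-1}du
+\int_0^\infty(1+\log\tau+u)^{\delta-1}e^{-2u}du\\
&\leq C_\delta(\log\tau)^\delta .
\end{align*}
By \eqref{eq.log}, the kernel of $wE$ is therefore square integrable, and so is
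that of $E$. The kernels of $w^{-1}A$ and $w^{-1}B$ are square integrable too,
because $\int_1^\infty w(x)^{-2}x^{-1}dx<\infty$ for $\delta>2$. Hence both
terms in
$$
A^*A-B^*B=(w^{-1}A)^*(wE)+(wE)^*(w^{-1}B)
$$
are products of two Hilbert--Schmidt operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.spectrum}]
The operator $A=B+E$ is bounded, and $AA^*$ has the kernel
$k(\floor x,\floor y)$. Thus $AA^*=K\oplus0$, and $K$ is bounded and positive
semi-definite.

Since $AA^*-BB^*$ is compact,
$\sigma_{\rm ess}(T)=\sigma_{\rm ess}(K)\cup\{0\}$. Moreover,
$0\in\sigma_{\rm ess}(K)$, because the standard basis vectors $b_n$ satisfy
$\norm{K^{1/2}b_n}^2=\wh\varphi(0)/n\to0$. So the essential spectra agree.

By polar decomposition, $XX^*$ and $X^*X$ have unitarily equivalent a.c.\ parts
for any bounded $X$. Together with Lemma~\ref{lma.hs}, this shows that the
a.c.\ parts of $K$, $A^*A$, $B^*B$ and $T$ are all unitarily equivalent. The
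last of them is $T$ itself.

Finally, define $S:\ell^2(\bbN)\to L^2(1,\infty)$ by
$(Sa)(x)=\frac1x\sum_{n\leq x}a_n$. This operator is injective, and
$\norm S\leq2$ by Hardy's inequality \cite[Theorem~326]{HLP}. For finitely
supported $a$,
$$
(B^*Sa)(t)=\rho(t)\sum_na_n\int_n^\infty x^{-\frac32+it}dx
=\frac{\rho(t)}{\frac12-it}\sum_na_nn^{-\frac12+it}
=\frac{(A^*a)(t)}{\frac12-it}.
$$
By continuity, $B^*Sa=(\frac12-it)^{-1}A^*a$ for all $a\in\ell^2(\bbN)$. If
$Ka=0$, then $A^*a=0$, and so $TSa=BB^*Sa=0$. As $T$ has no eigenvalues,
$Sa=0$, and therefore $a=0$.
\end{proof}

\begin{remark*}
The condition $\delta>2$ was needed only for the a.c.\ part. Taking $w=1$, we
see that the other conclusions of Theorem~\ref{thm.spectrum} hold under
\eqref{eq.log} with $\delta=1$.
\end{remark*}

\end{document}
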